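\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfd}{\boldsymbol{\delta}}
\newcommand{\cS}{\mathcal{S}}

\title[Asymptotics for eta-quotients without dissection]{Asymptotics for the Fourier coefficients of eta-quotients without Farey dissection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chern's asymptotic formula for the coefficients of the eta-quotients
$$\prod_{r=1}^R\prod_{j\ge 1}\left(1-q^{m_r j}\right)^{\delta_r}$$
with $\sum_{r}\delta_r\ge 0$. The derivative of the eta-quotient is compared pointwise, on one horizontal line, with the termwise derivative of a truncated Poincar\'e series. The line is neither dissected into arcs nor deformed. The error term obtained equals Chern's in weights $0$ and $1/2$ and is smaller in all higher weights.

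\smallskip
\noindent\textbf{2020MSC}. 11F20, 11F30, 11P82.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The formulas of Hardy and Ramanujan \cite{HR} and of Rademacher \cite{Rad} for the partition function express the coefficients of $1/(q;q)_\infty$ through its behavior at the roots of unity, where $(q;q)_\infty:=\prod_{j\ge1}(1-q^j)$. The same can be asked of any product
\begin{equation}\label{eq:G}
G(q):=\prod_{r=1}^R (q^{m_r};q^{m_r})_\infty^{\delta_r}=\sum_{n\ge0}g(n)q^n,
\end{equation}
in which the entries of $\bfm=(m_1,\ldots,m_R)$ are distinct positive integers and those of $\bfd=(\delta_1,\ldots,\delta_R)$ are non-zero integers. The answer depends on the weight
$$\kappa:=\frac12\sum_{r=1}^R\delta_r.$$

For $\kappa<0$, Sussman \cite{Sus} found a convergent series for $g(n)$ under the condition \eqref{eq:assump} below. For $\kappa\ge0$, Chern \cite[Theorem 1.1]{Che} proved under the same condition that a truncated series approximates $g(n)$ with an error of at most polynomial size. His proof follows O-Y.~Chan's form \cite{Cha} of the circle method. General forms of non-negative weight had been treated earlier, also by the circle method, by Lehner \cite[Ch.~IX]{Leh1}, \cite{Leh2} and by Gun and Oesterl\'e \cite[\S3]{GO}.

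In negative weight there are short proofs of Rademacher-type formulas that avoid the circle method; see Dijkgraaf, Maldacena, Moore and Verlinde \cite[Appendix C]{DMMV}, Gun and Oesterl\'e \cite[\S2]{GO}, and Pribitkin and Williams \cite{PW}. They rest on the modularity of Poincar\'e series of weight $2-\kappa$, which converge absolutely only when $\kappa<0$.

Our aim is to give a comparably short proof of Chern's theorem. We use a truncated Poincar\'e series, which need not be modular.

\subsection{The main result and some remarks}

For coprime integers $h$ and $k$ with $k\ge1$, write $d_r=\gcd(m_r,k)$. As in \cite{Che}, let
\begin{gather*}
\Delta_2=\sum_{r=1}^R m_r\delta_r,\qquad
\Delta_3(k)=-\sum_{r=1}^R\frac{\delta_r d_r^2}{m_r},\qquad
\Delta_4(k)=\prod_{r=1}^R\left(\frac{m_r}{d_r}\right)^{-\delta_r/2},\\
\omega_{h,k}=\exp\left(-\pi i\sum_{r=1}^R\delta_r\, s\left(\frac{m_rh}{d_r},\frac{k}{d_r}\right)\right),
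\end{gather*}
where $s(\cdot,\cdot)$ is the Dedekind sum. The quantity $\Delta_1$ of \cite{Che} is $-\kappa$. The numbers $d_r$, $\Delta_3(k)$ and $\Delta_4(k)$ depend only on $k$ modulo $L=\operatorname{lcm}(m_1,\ldots,m_R)$, so they are bounded. For fixed $k$, the number $\omega_{h,k}$ has modulus $1$ and depends only on $h$ modulo $k$.

\begin{theorem}\label{th:main}
Suppose that $\kappa\ge0$ and that
\begin{equation}\label{eq:assump}
\min_{1\le r\le R}\frac{\gcd^2(m_r,k)}{m_r}\ge\frac{\Delta_3(k)}{24}
\end{equation}
for $1\le k\le L$, and hence for all $k\ge 1$. Let $n$ be a positive integer such that $\nu:=n+\Delta_2/24>0$, and put $N=\lfloor\sqrt{2\pi\nu}\rfloor$. Then
\begin{equation}\label{eq:main}
g(n)=E(n)+\sum_{\substack{1\le k\le N\\ \Delta_3(k)>0}}B_k(n)\sum_{\substack{0\le h<k\\ \gcd(h,k)=1}}\omega_{h,k}\,e^{-2\pi i nh/k},
\end{equation}
where
\begin{equation*}
B_k(n)=\frac{2\pi\Delta_4(k)}{k}\left(\frac{24\nu}{\Delta_3(k)}\right)^{\frac{\kappa-1}{2}}I_{\kappa-1}\left(\frac{\pi}{6k}\sqrt{24\nu\,\Delta_3(k)}\right)
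\end{equation*}
and
\begin{equation}\label{eq:error}
|E(n)|\ll_{\bfm,\bfd}
\begin{cases}
\nu^{\kappa/2}&\text{if $0\le\kappa\le\frac32$},\\
\nu\log(\nu+2)&\text{if $\kappa=2$},\\
\nu^{\kappa-1}&\text{if $\kappa\ge\frac52$}.
\end{cases}
\end{equation}
\end{theorem}

Three remarks relate the statement and its proof to earlier work.

\begin{enumerate}[1.]
\item Theorem \ref{th:main} contains \cite[Theorem 1.1]{Che}. Grouping the $k$ in \eqref{eq:main} by their residues modulo $L$ gives Chern's main term. His error bounds are
$$1,\qquad \nu^{1/4},\qquad \nu^{1/2}\log\nu,\qquad \nu^{\kappa-1/2}$$
for $\kappa=0$, $\kappa=\frac12$, $\kappa=1$ and $\kappa\ge\frac32$ respectively. (The third must be read for $\nu>1$, where it is positive.) As $24\nu$ is a positive integer, each follows from \eqref{eq:error}.

For $\kappa\ge1$ the bound \eqref{eq:error} is smaller. Errors of this size are classical for holomorphic forms, however, and in view of \cite{Leh2} we claim no novelty for them. Apart from his theorem, Chern also records a bound with explicit constants. Our constants are effective, but we do not compute them.

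\item The proof in \cite{Che} cuts the circle into Farey arcs, uses upper and lower bounds for their lengths, and extends arcs to Hankel contours. This produces three families of errors, which are estimated and summed separately. Here those steps are replaced by one pointwise inequality, Lemma \ref{le:key}, which is integrated once.

The device that permits this is differentiation. The terms of a Poincar\'e series of weight $\kappa$ decay like $|k\tau-h|^{-\kappa}$, so for $\kappa\le1$ they are not absolutely summable over $h$. Their derivatives decay at least like $|k\tau-h|^{-3/2}$ in each of the weights $0,\frac12,1,\ldots$. Differentiating at height $N^{-2}$ costs a factor $N^2$, but it also multiplies $g(n)$ by $2\pi i\nu$, which has the same size.

\item The ingredients have well-known sources. Subtracting an auxiliary function for each root of unity goes back to \cite{HR}. Bounding the $n$th coefficient by absolute values at height about $1/n$ is Hecke's argument for cusp forms. The unfolding in Section \ref{sec:asy} and the calculation in Lemma \ref{le:int} are those of Poincar\'e and Petersson; see \cite[\S2]{PW}. Truncated Poincar\'e series in low weight occur in the work of Rademacher, Knopp and Niebur, surveyed in \cite{CD}. Differentiation is used in \cite[Appendix C]{DMMV} to pass from negative weight to a convergent Poincar\'e series. Estimates like Lemma \ref{le:local} appear in \cite{Sus} and \cite{Che}, and \eqref{eq:det} is the inequality that keeps Ford circles from overlapping. What we contribute is the way these are combined in Lemma \ref{le:key}.
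\end{enumerate}

\subsection{Notation}

We write $e(w)=e^{2\pi iw}$, and $\tau=x+iy$ is a point of the upper half plane. Powers take their principal values. Implied constants depend only on $\bfm$ and $\bfd$. The modified Bessel function is given by
\begin{equation}\label{eq:bessel}
I_{\kappa-1}(2t)=\sum_{j\ge0}\frac{t^{2j+\kappa-1}}{j!\,\Gamma(\kappa+j)}\qquad(t>0),
\end{equation}
with $1/\Gamma(0)=0$. We also set
$$\sigma:=\max\left(\kappa,\tfrac32\right),\qquad
\cS:=\{(h,k)\in\mathbb{Z}^2:\ 1\le k\le N,\ \gcd(h,k)=1\}.$$
Note that $h$ is unbounded in $\cS$.

The hypotheses of Theorem \ref{th:main} are in force in Sections \ref{sec:comp} and \ref{sec:asy}. At most one $n$ has $N=0$, and it can be absorbed in the implied constant. We therefore take $N\ge1$, so that
\begin{equation}\label{eq:N}
N^2\le2\pi\nu\le4N^2.
\end{equation}

\section{The comparison method}\label{sec:comp}

\subsection{Fourier's integral formula}

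With $q=e(\tau)$ and $\eta(\tau)=e(\tau/24)(q;q)_\infty$, put
$$f(\tau):=\prod_{r=1}^R\eta(m_r\tau)^{\delta_r}=\sum_{j\ge0}g(j)\,e\left(\left(j+\frac{\Delta_2}{24}\right)\tau\right).$$
Differentiating this series, we obtain for every $y>0$
\begin{equation}\label{eq:fourier}
2\pi i\nu\,g(n)=\int_0^1f'(\tau)\,e(-\nu\tau)\,dx.
\end{equation}

\subsection{Transformation formulas}

The only modular input is Dedekind's functional equation \cite[Theorems 3.4 and 5.1]{Apo}. If $k\ge1$, $hh'\equiv-1\pmod k$ and $\Re z>0$, it reads
\begin{equation}\label{eq:dedekind}
\eta\left(\frac{h+iz}{k}\right)=e^{-\pi i s(h,k)}\,e\left(\frac{h}{24k}\right)z^{-1/2}\,e^{-\frac{\pi}{12kz}}\,(\tilde q;\tilde q)_\infty,\qquad
\tilde q=e\left(\frac{h'+i/z}{k}\right).
\end{equation}

For $(h,k)\in\cS$, let
$$z=z_{h,k}:=i(h-k\tau),\qquad Y:=\Re\frac1{kz}=\frac{y}{|z|^2}.$$
Thus $\tau=(h+iz)/k$ and $\Re z=ky$. Apply \eqref{eq:dedekind} to each $\eta(m_r\tau)$, with $(m_rh/d_r,\,k/d_r,\,m_rz/d_r)$ in place of $(h,k,z)$; the first two entries are coprime. The result is
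\begin{equation}\label{eq:transf}
f(\tau)=Q_{h,k}(\tau)\prod_{r=1}^R(q_r;q_r)_\infty^{\delta_r}
\end{equation}
for certain $q_r$ with $|q_r|=e^{-2\pi Yd_r^2/m_r}$, where
\begin{equation}\label{eq:Q}
Q_{h,k}(\tau):=\Delta_4(k)\,\omega_{h,k}\,e\left(\frac{\Delta_2h}{24k}\right)z^{-\kappa}\exp\left(\frac{\pi\Delta_3(k)}{12kz}\right).
\end{equation}
In particular,
\begin{equation}\label{eq:Qabs}
|Q_{h,k}(\tau)|=\Delta_4(k)\,|z|^{-\kappa}\,e^{\pi\Delta_3(k)Y/12}.
\end{equation}
The terms of our truncated Poincar\'e series are
$$P_{h,k}:=\begin{cases}Q_{h,k}&\text{if $\Delta_3(k)>0$},\\ 0&\text{otherwise}.\end{cases}$$

\subsection{Some bounds}

Near $h/k$, the single term $P_{h,k}$ approximates $f$.

\begin{lemma}\label{le:local}
If $(h,k)\in\cS$ and $Y\ge1/18$, then $f(\tau)-P_{h,k}(\tau)\ll|z|^{-\kappa}$.
\end{lemma}

\begin{proof}
The point $(q_1,\ldots,q_R)$ lies in the fixed compact polydisk $|q_r|\le e^{-\pi/(9m_r)}$. The product in \eqref{eq:transf} is holomorphic on the open unit polydisk and equals $1$ at the origin, so it is $1+O(\max_r|q_r|)$. By \eqref{eq:assump}, we have $\max_r|q_r|\le e^{-\pi\Delta_3(k)Y/12}$. Hence \eqref{eq:Qabs} gives $f-Q_{h,k}\ll|z|^{-\kappa}$. When $\Delta_3(k)\le0$, it also gives $Q_{h,k}\ll|z|^{-\kappa}$.
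\end{proof}

After differentiation, the sum of all the terms approximates $f'$ along a whole line.

\begin{lemma}\label{le:key}
For every $\tau$ with $y=N^{-2}$, we have
\begin{equation}\label{eq:key}
f'(\tau)-\sum_{(h,k)\in\cS}P_{h,k}'(\tau)\ll N^{\kappa+2}\sum_{(h,k)\in\cS}|Nz_{h,k}|^{-\sigma},
\end{equation}
and both series converge absolutely.
\end{lemma}

\begin{proof}
By Dirichlet's approximation theorem, some $(h_0,k_0)\in\cS$ satisfies $|h_0-k_0x|\le1/N$. As $k_0y\le1/N$, the number $z_0:=z_{h_0,k_0}$ has $|Nz_0|\le2$. For any other $(h,k)\in\cS$, the number $z=z_{h,k}$ satisfies
\begin{equation}\label{eq:det}
|z|\,|z_0|\ge|\Im(z\overline{z_0})|=|hk_0-h_0k|\,y\ge N^{-2},
\end{equation}
and so $|Nz|\ge1/2$.

Consider first the pair $(h_0,k_0)$. On the closed disk of radius $y/2$ about $\tau$, the imaginary part is at least $y/2$, and $z_{h_0,k_0}$ differs from $z_0$ by at most $k_0y/2\le|z_0|/2$. Throughout this disk we therefore have $|z_0|/2\le|z_{h_0,k_0}|\le3/N$ and $Y\ge1/18$. Lemma \ref{le:local} and Cauchy's inequality for the derivative give
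\begin{equation}\label{eq:near}
f'(\tau)-P'_{h_0,k_0}(\tau)\ll N^2|z_0|^{-\kappa}=N^{\kappa+2}|Nz_0|^{-\kappa}\ll N^{\kappa+2}|Nz_0|^{-\sigma}.
\end{equation}
The last step holds because $|Nz_0|\le2$ and $\sigma\ge\kappa$.

For any other pair we have $Y=|Nz|^{-2}\le4$, so $P_{h,k}(\tau)\ll|z|^{-\kappa}$ by \eqref{eq:Qabs}. Differentiating \eqref{eq:Q} and using $k\le N$, we find
\begin{align}
P'_{h,k}(\tau)&=i\left(\frac{\kappa k}{z}+\frac{\pi\Delta_3(k)}{12z^2}\right)P_{h,k}(\tau)\nonumber\\
&\ll N^{\kappa+2}\left(\kappa|Nz|^{-\kappa-1}+|Nz|^{-\kappa-2}\right)\ll N^{\kappa+2}|Nz|^{-\sigma}.\label{eq:far}
\end{align}
Here the last step holds because $|Nz|\ge1/2$ and $\sigma\le\kappa+2$, and because $\sigma\le\kappa+1$ unless $\kappa=0$.

Adding \eqref{eq:near} and all the bounds \eqref{eq:far} gives \eqref{eq:key}. The series converge absolutely since $\sigma>1$ and $k$ takes finitely many values.
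\end{proof}

\subsection{An integral}

The Fourier transform of $P'_{h,k}$ is exactly one term of \eqref{eq:main}, up to the factor $2\pi i\nu$.

\begin{lemma}\label{le:int}
Let $(h,k)\in\cS$ with $\Delta_3(k)>0$, and let $y>0$. Then
$$\int_{-\infty}^{\infty}P'_{h,k}(\tau)\,e(-\nu\tau)\,dx=2\pi i\nu\,B_k(n)\,\omega_{h,k}\,e\left(-\frac{nh}{k}\right),$$
and the integral converges absolutely.
\end{lemma}

\begin{proof}
Put $a=\pi\Delta_3(k)/(12k)$, $b=2\pi\nu/k$ and $c=ky$. We have $e(-\nu\tau)=e(-\nu h/k)e^{bz}$, and $z$ runs down the line $\Re z=c$ as $x$ increases. The integral therefore equals $\Delta_4(k)\,\omega_{h,k}\,e(-nh/k)\,J$, where
$$J=-\int_{c-i\infty}^{c+i\infty}e^{bz}\,\frac{d}{dz}\left(z^{-\kappa}e^{a/z}\right)dz
=\int_{c-i\infty}^{c+i\infty}e^{bz}\sum_{j\ge0}\frac{(\kappa+j)a^j}{j!\,z^{\kappa+j+1}}\,dz.$$
Every non-zero term has $\kappa+j\ge1/2$. On this fixed line, the sum of the absolute values of the terms is thus at most a constant times $|z|^{-3/2}$. This gives absolute convergence and allows termwise integration. Laplace's formula (see \cite[Lemma 1]{GO}) states that
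$$\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{e^{bz}}{z^{u+1}}\,dz=\frac{b^u}{\Gamma(u+1)}\qquad(b,c,u>0).$$
Together with \eqref{eq:bessel}, it yields
$$J=2\pi i\sum_{j\ge0}\frac{a^jb^{\kappa+j}}{j!\,\Gamma(\kappa+j)}=2\pi i\,b\left(\frac ba\right)^{\frac{\kappa-1}2}I_{\kappa-1}\left(2\sqrt{ab}\right).$$
Since $b/a=24\nu/\Delta_3(k)$ and $2\sqrt{ab}=\frac{\pi}{6k}\sqrt{24\nu\,\Delta_3(k)}$, we conclude that $\Delta_4(k)J=2\pi i\nu B_k(n)$.
\end{proof}

\section{Asymptotics}\label{sec:asy}

We now prove Theorem \ref{th:main}. Take $y=N^{-2}$ and let $E(n)$ be defined by \eqref{eq:main}.

Replacing $(h,\tau)$ by $(h+k,\tau+1)$ changes neither $z$ nor $\omega_{h,k}$. It multiplies $P'_{h,k}(\tau)e(-\nu\tau)$ by $e(\Delta_2/24-\nu)=e(-n)=1$. Hence the integrals over $[0,1]$ belonging to one class of $h$ modulo $k$ join into an integral over $\mathbb{R}$:
$$\int_0^1\sum_{(h,k)\in\cS}P'_{h,k}(\tau)\,e(-\nu\tau)\,dx=\sum_{\substack{(h,k)\in\cS\\ 0\le h<k}}\int_{-\infty}^\infty P'_{h,k}(\tau)\,e(-\nu\tau)\,dx.$$
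The interchange is valid because the finitely many integrals on the right converge absolutely. By Lemma \ref{le:int}, the right side is $2\pi i\nu$ times the main term of \eqref{eq:main}. Subtracting from \eqref{eq:fourier}, we obtain the identity
\begin{equation}\label{eq:E}
2\pi i\nu\,E(n)=\int_0^1\Bigg(f'(\tau)-\sum_{(h,k)\in\cS}P'_{h,k}(\tau)\Bigg)e(-\nu\tau)\,dx.
\end{equation}

By \eqref{eq:N}, we have $|e(-\nu\tau)|\le e^4$ and $2\pi\nu\ge N^2$. Insert Lemma \ref{le:key} in \eqref{eq:E}, drop the condition $\gcd(h,k)=1$, and join the integrals in each of the $k$ classes of $h$ as before. This gives
\begin{align*}
E(n)&\ll N^{\kappa}\sum_{k=1}^N\sum_{h\in\mathbb{Z}}\int_0^1|N(k\tau-h)|^{-\sigma}\,dx\\
&=N^{\kappa}\sum_{k=1}^Nk\int_{-\infty}^\infty\left|Nk\left(x+iN^{-2}\right)\right|^{-\sigma}dx\\
&=N^{\kappa+\sigma-2}\sum_{k=1}^Nk^{1-\sigma}\int_{-\infty}^\infty\frac{dt}{|t+i|^{\sigma}}.
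\end{align*}
The last integral is finite. If $\kappa\le3/2$, then $\sigma=3/2$, the sum over $k$ is at most $2N^{1/2}$, and $E(n)\ll N^\kappa$. Otherwise $\sigma=\kappa$, and we get $E(n)\ll N^2(1+\log N)$ for $\kappa=2$ and $E(n)\ll N^{2\kappa-2}$ for $\kappa\ge5/2$. In view of \eqref{eq:N}, these are the bounds \eqref{eq:error}. \qed

\section{An application}

To close, we apply the theorem to sums of squares. This shows that the last case of \eqref{eq:error} cannot be improved in general. Let $r_t(n)$ be the number of points of $\mathbb{Z}^t$ of squared length $n$.

\begin{theorem}
Let $t\ge5$, $\bfm=(1,2)$ and $\bfd=(2t,-t)$, so that $\kappa=t/2$. Then the error term in \eqref{eq:main} is $O(\nu^{\kappa-1})$ but not $o(\nu^{\kappa-1})$.
\end{theorem}

\begin{proof}
Here $L=2$, $\Delta_2=0$, $\Delta_3(1)=-3t/2$ and $\Delta_3(2)=0$. So \eqref{eq:assump} holds, $\nu=n$, and the main term is empty. Theorem \ref{th:main} gives $g(n)=E(n)\ll n^{\kappa-1}$. On the other hand, Gauss' identity \cite[Corollary 2.10]{And}
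$$\frac{(q;q)_\infty^2}{(q^2;q^2)_\infty}=\sum_{j\in\mathbb{Z}}(-q)^{j^2}$$
shows that $|g(n)|=r_t(n)$. Counting the lattice points whose coordinates are at most $\sqrt{X/t}$ in absolute value, we get $\sum_{0\le n\le X}r_t(n)\gg X^{\kappa}$. This rules out $E(n)=o(n^{\kappa-1})$.
\end{proof}

\end{document}
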